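\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dom}{\mathrm{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Hilbert Polynomial of a Quandle via Standard Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis and Schlank proved that for a finite quandle $Q$, the expected number of $Q$-colorings of a random closed $n$-strand braid is eventually a polynomial in $n$. We give a short elementary proof, which uses no rings or modules. It rests on one observation: a word that is lexicographically first in its braid orbit remains so when any of its letters is deleted. The degree of the polynomial is recovered as well.
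\end{abstract}

\section{Introduction}

A finite quandle $Q$ attaches a number to every oriented link, the number of its $Q$-colorings. For a braid $\sigma\in B_n$, let $c_Q(\sigma)$ be this number for the closure of $\sigma$. The function $c_Q$ factors through a finite quotient of $B_n$, so it can be averaged against the Haar probability measure $\mu$ of the profinite completion $\widehat{B_n}$. Our aim is a simple proof of the main theorem of Davis and Schlank \cite{DS}:

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every finite quandle $Q$ there is an integer-valued polynomial $P_Q\in\QQ[x]$ such that
$$\int_{\widehat{B_n}}c_Q\,d\mu=P_Q(n)\qquad\text{for all }n\gg0.$$
\end{theorem}

We also prove their version for dominant colorings, and their formulas for the degrees (Theorem \ref{thm:deg}).

The average is the number of orbits of $B_n$ on $Q^n$. In \cite{DS} these orbits are taken as the basis of a non-commutative graded algebra. The algebra is shown to be finite over a finitely generated central subalgebra, hence Noetherian, and the Hilbert--Serre theorem is then extended to algebras of this kind. Related quasi-polynomiality results for Hurwitz spaces are due to Seguin \cite{Seg} and to Bianchi and Miller \cite{BM}. Theorem \ref{thm:intro} can also be deduced from the much deeper homological stability theorem of Landesman and Levy \cite[Thm 1.4.1]{LL}.

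Here we simply pick the lexicographically first word in each orbit. These words have the form $q_1^{a_1}\cdots q_m^{a_m}$, and their exponents form a downward closed subset of $\NN^m$. In any such subset, the number of points with coordinate sum $n$ is eventually a polynomial.

The closest earlier argument, and our model, is the proof by Nathanson and Ruzsa \cite{NR} of Khovanskii's theorem on sumsets in \emph{commutative} semigroups. The underlying idea of standard monomials goes back to Macaulay \cite{Mac}. In that setting, downward closure comes directly from commutativity. The step supplied here is Lemma \ref{lem:insert}, which obtains it for braid orbits. We do not reprove the result of \cite[Prop.~3.36]{DS} on general graded modules, which is applied there to the higher homology of Hurwitz spaces.

\subsection{The Contents of this Paper}
In section 2 we fix notation, state the results and recall the reduction to counting orbits.

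In section 3 we count the orbits, which proves the main theorem.

In section 4 we find the degrees of the polynomials.

In section 5 we carry out the method for the dihedral quandle of order $3$.

\section{From Links and Quandles to Orbits}

\subsection{Quandles, Colorings and Braids}
The notions below are taken from \cite{Joy} and \cite{Bri}, with the terminology of \cite{DS}. Throughout, $0\in\NN$.

\begin{definition}
A \emph{quandle} is a set $Q$ with a bijection $\varphi_x\colon Q\to Q$ for each $x\in Q$, such that
$$\varphi_x(x)=x,\qquad \varphi_{\varphi_x(y)}=\varphi_x\varphi_y\varphi_x^{-1}\qquad\text{for all }x,y\in Q.$$
The $\varphi_x$ generate a group $\Inn(Q)$. Its orbits on $Q$ are the \emph{components} of $Q$, and $\pi_0(Q)$ is the set of components.
\end{definition}

From now on $Q$ is finite. A \emph{sub-quandle} $R\le Q$ is a subset with $\varphi_x(R)\subseteq R$, equivalently $\varphi_x(R)=R$, for all $x\in R$. A family of elements of $Q$ is \emph{dominant} if no proper sub-quandle contains it. We write $Q^{n,\dom}\subseteq Q^n$ for the set of dominant $n$-tuples.

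The braid group $B_n$ acts on $Q^n$ by
\begin{equation}\label{eq:action}
\sigma_i(\dots,x_i,x_{i+1},\dots)=(\dots,\varphi_{x_i}(x_{i+1}),x_i,\dots),
\end{equation}
the braid relation being the second quandle identity \cite[\S3]{Bri}. The action preserves $R^n$ for every $R\le Q$, so it preserves $Q^{n,\dom}$.

\begin{definition}
A \emph{$Q$-coloring} of an oriented link diagram labels the arcs by elements of $Q$, so that a strand passing under an arc colored $x$ changes its color from $y$ to $\varphi_x^{\pm1}(y)$. The exponent is the sign of the crossing, with $\sigma_i$ counted as positive. For $\sigma\in B_n$, let $c_Q(\sigma)$ be the number of colorings of the closure of $\sigma$, and let $c_Q^\dom(\sigma)$ be the number of those whose colors form a dominant family.
\end{definition}

\subsection{Averaging over Braids}
The following reduction is that of \cite[\S2]{DS}.

\begin{proposition}\label{prp:orbits}
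The functions $c_Q$ and $c_Q^\dom$ extend uniquely to continuous functions on $\widehat{B_n}$, and
$$\int_{\widehat{B_n}}c_Q\,d\mu=|Q^n/B_n|,\qquad \int_{\widehat{B_n}}c_Q^\dom\,d\mu=|Q^{n,\dom}/B_n|.$$
\end{proposition}
\begin{proof}
The colors $w\in Q^n$ at the top of a braid $\sigma$ propagate uniquely down the braid, each crossing acting by \eqref{eq:action} or its inverse. They reach the bottom as $\sigma w$. So the colorings of the closure correspond to the $w$ with $\sigma w=w$. All the colors lie in a sub-quandle $R$ iff $w\in R^n$. Thus $c_Q$ and $c_Q^\dom$ count fixed points in the finite $B_n$-sets $X=Q^n$ and $X=Q^{n,\dom}$ respectively.

The action on $X$ extends continuously to $\widehat{B_n}$, with the same orbits. This extends the two functions, uniquely since $B_n$ has dense image. The stabilizer of $w$ has index $|B_nw|$, so
$$\int_{\widehat{B_n}}|X^\sigma|\,d\mu=\sum_{w\in X}\mu\{\sigma\mid\sigma w=w\}=\sum_{w\in X}\frac1{|B_nw|}=|X/B_n|.$$
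\end{proof}

In full, the results of \cite{DS} that we prove are as follows. The zero polynomial is given degree $-1$.

\begin{theorem}\label{thm:main}
For every finite quandle $Q$ there are integer-valued polynomials $P_Q,P_Q^\dom\in\QQ[x]$ such that for all $n\gg0$,
$$\int_{\widehat{B_n}}c_Q\,d\mu=P_Q(n),\qquad \int_{\widehat{B_n}}c_Q^\dom\,d\mu=P_Q^\dom(n).$$
\end{theorem}

\begin{theorem}\label{thm:deg}
These polynomials satisfy
$$\deg P_Q^\dom=|\pi_0(Q)|-1,\qquad \deg P_Q=\max_{R\le Q}|\pi_0(R)|-1.$$
\end{theorem}

\section{Orbits, Words and Lattice Points}

\subsection{Standard Words}
We write tuples as words in the alphabet $Q$, and $w\sim w'$ means that $w$ and $w'$ lie in the same braid orbit. By \eqref{eq:action}, this equivalence relation is generated by the move
\begin{equation}\label{eq:move}
xy\sim\varphi_x(y)\,x,
\end{equation}
applied anywhere in a word. For a word $u=x_1\cdots x_k$, let $\varphi_u$ be the bijection $\varphi_{x_1}\circ\cdots\circ\varphi_{x_k}$. Applying \eqref{eq:move} $k$ times gives
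\begin{equation}\label{eq:slide}
u\,y\sim\varphi_u(y)\,u\qquad\text{for every }y\in Q.
\end{equation}

\begin{definition}
Fix any ordering $q_1<\dots<q_m$ of $Q$, and order words of equal length lexicographically. A word is \emph{standard} if it is the smallest in its orbit. For $a\in\NN^m$ we put
$$w(a)=q_1^{a_1}\cdots q_m^{a_m},\qquad |a|=a_1+\dots+a_m.$$
\end{definition}

It is known that every orbit contains some $w(a)$; see \cite[Remark 2.3]{JKV}. The standard word is such a representative.

\begin{lemma}\label{lem:sorted}
Every standard word equals $w(a)$ for some $a\in\NN^m$.
\end{lemma}
\begin{proof}
Any other word contains adjacent letters $yx$ with $y>x$. The move $yx\sim x\,\varphi_x^{-1}(y)$ makes it smaller.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $u,v$ be words and let $x\in Q$. If $uv$ is not standard, then neither is $uxv$.
\end{lemma}
\begin{proof}
Choose a smaller word equivalent to $uv$, and write it as $u'v'$, where $u'$ has the same length as $u$. Put $x'=\varphi_{u'}^{-1}\varphi_u(x)$. By \eqref{eq:slide},
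$$u\,x\,v\;\sim\;\varphi_u(x)\,uv\;\sim\;\varphi_u(x)\,u'v'\;\sim\;u'\,x'\,v'.$$
Either $u'<u$, or else $u'=u$, in which case $x'=x$ and $v'<v$. In both cases $u'x'v'<uxv$.
\end{proof}

\subsection{From Words to Lattice Points}
Order $\NN^m$ coordinatewise. The next statement is a form of Dickson's lemma \cite{Dic}, with its usual proof.

\begin{lemma}\label{lem:dickson}
Let $U\subseteq\NN^m$ be upward closed. Then there is $N\ge1$ such that
$$a\in U\iff\overline a\in U,\qquad\text{where }\overline a_i=\min(a_i,N).$$
\end{lemma}
\begin{proof}
Every infinite sequence in $\NN$ has an infinite non-decreasing subsequence. Treating one coordinate at a time, the same holds in $\NN^m$. The minimal elements of $U$ are pairwise incomparable, so there are only finitely many. Let $N\ge1$ bound all their coordinates. Then a minimal element lies below $a$ iff it lies below $\overline a$.
\end{proof}

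\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$S=\{a\in\NN^m\mid w(a)\text{ is standard}\}.$$
Every orbit contains exactly one standard word. So by Lemma \ref{lem:sorted}, $|Q^n/B_n|$ is the number of $a\in S$ with $|a|=n$.

Raising a coordinate of $a$ by one inserts a letter into $w(a)$. By Lemma \ref{lem:insert}, the complement of $S$ is therefore upward closed. Take $N$ for this complement from Lemma \ref{lem:dickson}. Then $S$ is the disjoint union of the fibers of $a\mapsto\overline a$ over the finite set
$$F=S\cap\{0,\dots,N\}^m.$$
The fiber over $b\in F$ is obtained from $b$ by raising, arbitrarily, those coordinates that equal $N$. Let $r_b$ be the number of these coordinates. For $n>mN$, counting the ways of distributing $n-|b|$ among them gives
\begin{equation}\label{eq:count}
|Q^n/B_n|=\sum_{b\in F}\binom{n-|b|+r_b-1}{r_b-1},
\end{equation}
where a term with $r_b=0$ is zero. This is an integer-valued polynomial in $n$.

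Since $N\ge1$, the words $w(a)$ and $w(\overline a)$ involve the same letters. Hence $|Q^{n,\dom}/B_n|$ is given by the same sum, restricted to
$$F^\dom=\{b\in F\mid w(b)\text{ is dominant}\}.$$
Proposition \ref{prp:orbits} finishes the proof.
\end{proof}

\begin{remark}
The proof shows that $|Q^n/B_n|$ is, for \emph{every} $n$, the Hilbert function of the commutative algebra $\CC[t_1,\dots,t_m]/(t^a\mid a\notin S)$. Moreover, the count used only that each $\varphi_x$ is a bijection. In particular it applies to the braid orbits of any finite rack.
\end{remark}

\section{Calculating the Degrees}

Let $e=|\Inn(Q)|$. Since $\varphi_x^e=\Id$, equation \eqref{eq:slide} gives $x^ey\sim yx^e$ for all $x,y\in Q$. So a block $x^e$ can be moved freely within a word. We need the following fact, which is \cite[Prop.~4.3]{DS}; the proof is theirs, rewritten for words.

\begin{lemma}\label{lem:swap}
Let $w$ be a dominant word, and let $x,y\in Q$ lie in the same component. Then $x^ew\sim y^ew$.
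\end{lemma}
\begin{proof}
The $\psi\in\Inn(Q)$ satisfying $x^ew\sim\psi(x)^ew$ for all $x\in Q$ form a subgroup $H$. If $z$ is a letter of $w$, say $w=uzv$, then for all $x\in Q$,
$$x^ew\;\sim\;u\,z\,x^e\,v\;\sim\;u\,\varphi_z(x)^e\,z\,v\;\sim\;\varphi_z(x)^ew.$$
So the set $\{z\in Q\mid\varphi_z\in H\}$ contains the letters of $w$. It is a sub-quandle, by the second quandle identity. As $w$ is dominant, it is all of $Q$, and hence $H=\Inn(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
If $Q=\emptyset$, both polynomials vanish. So assume $k=|\pi_0(Q)|\ge1$.

Let $b\in F^\dom$, and suppose $b_i=N$. Write $w(b)=uv$ with $u=q_1^{b_1}\cdots q_i^{b_i}$. The word $uq_i^ev$ is standard, since its exponent vector lies in the fiber over $b$. For any $x$ in the component of $q_i$, Lemma \ref{lem:swap} gives
$$u\,q_i^e\,v\;\sim\;q_i^e\,uv\;\sim\;x^e\,uv\;\sim\;u\,x^e\,v,$$
so $q_i\le x$. Thus $q_i$ is the smallest element of its component. It follows that $r_b\le k$, and the sum \eqref{eq:count} restricted to $F^\dom$ gives $\deg P_Q^\dom\le k-1$.

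Conversely, the move \eqref{eq:move} preserves the number of letters from each component. If $x_1,\dots,x_k$ represent the components, then the dominant words
$$q_1\cdots q_m\,x_1^{n_1}\cdots x_k^{n_k},\qquad n_1+\dots+n_k=n-m,$$
are therefore pairwise inequivalent. For $n\ge m$ there are $\binom{n-m+k-1}{k-1}$ of them, so $\deg P_Q^\dom=k-1$.

Finally, sorting words by the sub-quandle they generate gives a decomposition of $B_n$-sets $Q^n=\coprod_{R\le Q}R^{n,\dom}$. Hence $P_Q=\sum_{R\le Q}P_R^\dom$. Each nonzero summand has positive leading coefficient, so
$$\deg P_Q=\max_{R\le Q}\deg P_R^\dom=\max_{R\le Q}|\pi_0(R)|-1.$$
\end{proof}

\section{An Example}

Let $D_3=\ZZ/3\ZZ$ with $\varphi_x(y)=2x-y$, ordered by $0<1<2$. The nontrivial moves are $01\sim20\sim12$ and $02\sim10\sim21$. The words $12$, $022$ and $0111$ are not standard, since
$$12\sim01,\qquad 022\sim102\sim121\sim011,\qquad 0111\sim0221\sim0210\sim0020.$$
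By Lemmas \ref{lem:sorted} and \ref{lem:insert}, every standard word of length $n\ge3$ is one of
$$0^n,\quad 1^n,\quad 2^n,\quad 0^{n-1}1,\quad 0^{n-1}2,\quad 0^{n-2}11.$$
The first three are fixed by $B_n$. The last three are dominant, and are separated by the braid invariant $x_1-x_2+x_3-\cdots\in\ZZ/3\ZZ$. So all six are standard, and
$$P_{D_3}=6,\qquad P_{D_3}^\dom=3,$$
in agreement with \cite[\S7]{DS}.

\end{document}
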